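\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\deff}[1]{\textbf{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathfrak{I}}
\newcommand{\cS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
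\makeatother
\setenumerate[1]{label=(\roman*)}

\title[The proportion of intervals]{The proportion of intervals in random zero-dimensional persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the interval summands of the zero-dimensional density-Rips persistence module of $n$ independent random points in $\bR^d$. Alonso and Kerber showed that asymptotically, in expectation, at least a quarter of the indecomposable summands are intervals. We raise this bound to two thirds, almost surely, for every density and every measurable filter function.

For smooth filter functions with nonvanishing gradient we prove a law of large numbers: the proportion of intervals converges to a constant $\rho_d$ that depends neither on the density nor on the filter function. We have $\rho_1=1$, whereas $0.72\le\rho_d<1$ for $d\ge2$. Without regularity, the limit need not exist. The main step is to show that summands with few generators are determined locally.
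\end{abstract}

\maketitle

\section{Introduction}

Filtering a point cloud by both scale and density produces a two-parameter persistence module. Such a module splits uniquely into indecomposable summands. The \textit{intervals} among them can be read like the bars of a barcode, while the others can be very complicated. In an algebraic sense the complicated case is the generic one~\cite{BS}. Yet in computations with random point clouds, most summands are intervals~\cite[Table~1]{AK}.

Alonso and Kerber~\cite[Theorem~5.1]{AK} gave a first explanation in homological degree zero. Take $n$ independent points in $\bR^d$ with an almost everywhere continuous density $f$, and filter by $f$. They proved that the expected proportion of intervals among the summands is asymptotically at least a constant $c(d)$, which decreases from $c(1)=1/3$ to $1/4$. Alonso, Kerber and Skraba~\cite{AKS} later showed, for several standard constructions, that with high probability some summand is not an interval. This leaves the actual proportion open. Does it converge? Does the limit depend on the density? Is it equal to one?

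\begin{table}[h]
\caption{\label{tab:constants}The asymptotic proportion of intervals. The first two rows are lower bounds. The last row concerns the limit for smooth filter functions.}
\centering
\begin{tabular}{lccccc}
\toprule
 & $d=1$ & $d=2$ & $d=3$ & large $d$ & every $d$\\
\midrule
Alonso and Kerber~\cite{AK} & $1/3$ & $\approx0.31$ & $\approx0.30$ & $\approx1/4$ & $1/4$\\
Theorem~\ref{thm:general} & $2/3$ & $2/3$ & $2/3$ & $2/3$ & $2/3$\\
$\rho_d$, Theorem~\ref{thm:lln} & $=1$ & $>0.769$ & $>0.755$ & $>3/4$ & $\ge0.72$\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{Contributions.}
We allow any probability density $f$ and any measurable filter function $\gamma$; the setting of~\cite{AK} is $\gamma=\pm f$. Theorem~\ref{thm:general} says that, almost surely, asymptotically at least two thirds of the summands are intervals. Its proof is short.

Our main result, Theorem~\ref{thm:lln}, answers the three questions when $\gamma$ is $C^1$ with nonzero gradient on an open set of full probability. For each $k$, the number of summands with $k$ generators obeys a law of large numbers, and the limit is the probability of an event for a homogeneous Poisson process. It follows that the proportion of intervals converges to a constant $\rho_d$, the same for all such $f$ and $\gamma$. This is therefore the optimal constant in the theorem of Alonso and Kerber for every smooth density without flat regions, such as a Gaussian mixture. It equals one on the line and is less than one in all higher dimensions; see Table~\ref{tab:constants} for lower bounds. For merely continuous densities there may be no limit (Remark~\ref{rem:nolimit}).

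The difficulty is that decomposition is not a local operation: one relation can fuse many summands. We show that small summands are local nevertheless. A dimension count implies that the sample near the lowest generator of a small summand essentially determines its grades. On the other hand, a distant point that takes part in the summand can slide along a level set of $\gamma$, which changes the lengths of its edges. These two facts are compatible only if there are no such distant points.

\subparagraph{Related work.}
From~\cite{AK} we take two ingredients: a point whose nearest neighbor appears before it yields an interval, and a certain four-point configuration yields a non-interval. Planting an isolated configuration in a random sample is the method of~\cite{AKS}. The intervals in our examples are elder-rule staircodes in the sense of Cai, Kim, M\'emoli and Wang~\cite{CKMW}. The triangular form of endomorphisms, which we use throughout, also underlies decomposition algorithms~\cite{DX,DL}.

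Laws of large numbers are known for persistence diagrams~\cite{HST} and for multiparameter persistent Betti numbers~\cite{BH}. These are governed by ranks at fixed grades, which do not determine the number of summands. Elek~\cite{Elek} showed that, over a fixed finite-dimensional algebra, the normalized multiplicity of a summand is continuous under convergence of ranks. Our indexing poset grows with $n$, so this does not apply, but Lemma~\ref{lem:approx} is in the same spirit. It compares boundary with volume, as in the argument of Burton and Keane~\cite{BK}. Passing from local events to laws of large numbers is standard~\cite{PY}. Our estimate for large $d$ uses the comparison with branching processes familiar from Penrose's work on minimal spanning trees~\cite{Pen}.

\section{Preliminaries}

\subparagraph{Presentations.}
Fix a field $K$. A \deff{grade} is a pair $p=(\eps,\sigma)\in\bR_{\ge0}\times\bR$, with \deff{scale} $\eps$ and \deff{height} $\sigma$. Grades are ordered coordinatewise. A \deff{presentation} $N$ is a vector space with a basis of \deff{generators} $u_i$ of heights $t_i\in\bR$, together with \deff{relations} $w_a\in N$ of grades $(\eps_a,\sigma_a)$. We put
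\[
N_\sigma=\spn\{u_i: t_i\le\sigma\},\qquad \cR_p(N)=\spn\{w_a:(\eps_a,\sigma_a)\le p\},
\]
and require $w_a\in N_{\sigma_a}$. A \deff{morphism} is a linear map that respects all these subspaces. Presentations are finite unless they come from an infinite point set.

A presentation defines the persistence module $p\mapsto N_\sigma/\cR_p(N)$. If all scales are positive, the value at $(0,\sigma)$ is $N_\sigma$. Hence morphisms of such presentations are the same as morphisms of their modules, and the module is an interval exactly when $\dim N=1$. Direct summands are images of idempotent endomorphisms. The Krull--Schmidt theorem holds, as does Fitting's lemma: an endomorphism splits $N$ into a summand on which it is invertible and one on which it is nilpotent.

After discarding redundant relations, exactly $\dim(\cR_p(N)/\sum_{q<p}\cR_q(N))$ relations of grade $p$ remain. We call their grades, with multiplicity, \deff{the grades of $N$}. They are additive under direct sums. We say that $N$ is \deff{torsion at $L$} if $\cR_{(L,\sigma)}(N)=N_\sigma$ for all $\sigma$. Then all grades of $N$ have scale at most $L$, the height of every generator is the height of a grade, and all summands of $N$ are torsion at $L$.

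\subparagraph{From geometry to presentations.}
Let $X\subset\bR^d$ be locally finite, with heights $h\colon X\to\bR$. The presentation $H(X)$ has a generator $[y]$ of height $h(y)$ for each $y\in X$, and for each pair $y\ne z$ a relation $[y]-[z]$ of grade
\[
p(y,z)=\bigl(|y-z|,\max\{h(y),h(z)\}\bigr).
\]
We identify vectors in $H(X)$ with finitely supported functions on $X$. The \deff{clusters} at $p=(\eps,\sigma)$ are the components of the graph on $\{h\le\sigma\}$ with edges of length at most $\eps$. A vector lies in $\cR_p(H(X))$ if and only if it vanishes above height $\sigma$ and sums to zero on every cluster. For finite $X$, the module of $H(X)$ is the zero-dimensional density-Rips module studied in~\cite{AK}.

Following Yao~\cite{Yao}, cover $\bR^d$ by $\kappa=\kappa(d)$ cones of angular diameter less than $60^\circ$. If $z-y$ and $z'-y$ are nonzero, lie in the same cone, and $|z'-y|\le|z-y|$, then $|z-z'|<|z-y|$. In particular, when distances are distinct, a point is the nearest neighbor of at most $\kappa$ others.

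\begin{lemma}\label{lem:cones}
If $X$ is finite and $h$ is injective, then $H(X)$ has at most $\kappa$ grades at each height. Each is of the form $(|y-z|,h(y))$ with $h(z)<h(y)$.
\end{lemma}
\begin{proof}
Let $z$ be lower than $y$, and let $z'$ be a nearest point lower than $y$ in the same cone at $y$. Then $[y]-[z]=([y]-[z'])+([z']-[z])$, and the last term is zero or has grade less than $p(y,z)$. So one relation per cone suffices at height $h(y)$.
\end{proof}

\subparagraph{Random samples.}
Let $X_1,X_2,\dots$ be independent points in $\bR^d$ with a common density $f$, and let $\gamma\colon\bR^d\to\bR$ be a Borel function. We give $X_i$ the height $\gamma(X_i)$. Let $\cS_n$ be the number of indecomposable summands of $H(\{X_1,\dots,X_n\})$, and let $\cI_n$ be the number of intervals among them. We write $\omega_d$ for the volume of the unit ball.

We use the Mecke formula~\cite[Chapter~4]{LP}: for a Poisson process $\cP$ of unit intensity, the expected sum of a function $g(F,\cP)\ge0$ over all $l$-tuples $F$ of distinct points of $\cP$ is $\int\Exp g(F,\cP\cup F)\,dF$.

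\section{Blocks and confined points}

In this section heights are distinct, so endomorphisms are triangular matrices. Call two generators equivalent if their diagonal entries agree in every endomorphism. The equivalence classes are the \deff{blocks}.

\begin{lemma}\label{lem:blocks}
Let $N$ be a finite presentation whose generators have distinct heights. In any decomposition of $N$ into indecomposables, the diagonals of the projections are the indicator functions of the blocks. Thus summands correspond to blocks, and the dimension of a summand is the size of its block.
\end{lemma}
\begin{proof}
Taking the diagonal is an algebra homomorphism. So the diagonals of the projections $e_j$ are the indicator functions of the parts $B_j$ of a partition, and $|B_j|$ is the rank of $e_j$. Generators in different parts are not equivalent. If $\lambda$ is a diagonal entry of an endomorphism $\varphi$ on $B_j$, then $e_j(\varphi-\lambda)e_j$ is not invertible on the image of $e_j$. By Fitting's lemma it is nilpotent, so all diagonal entries of $\varphi$ on $B_j$ equal $\lambda$.
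\end{proof}

The summand of $H(X)$ with block $B$ and projection $e$ has the generators $e[y]$, $y\in B$, of heights $h(y)$. The endomorphisms of $H(X)$ are the solutions of a linear system over the prime field, so the blocks depend on $K$ only through its characteristic.

The next notion certifies a block using only nearby points.

\begin{definition}
Let $\Lambda$ be an open ball and $Y=X\cap\Lambda$. A point $x\in Y$ is \deff{confined} in $\Lambda$ if there is a linear map $\varphi\colon K^Y\to K^Y$ with $\varphi_{xx}\neq0$ such that, for all $y,z\in Y$,
\[
\varphi([y]-[z])\in\cR_{p(y,z)}(H(Y))\quad\text{and}\quad\varphi[y]\in\cR_{(\dist(y,\bR^d\setminus\Lambda),\,h(y))}(H(Y)).
\]
\end{definition}

A linear map defined on $H(X)$ has \deff{finite support} if it vanishes on all but finitely many generators.

\begin{lemma}\label{lem:confined}
\leavevmode
\begin{enumerate}
\item If $x$ is confined in $\Lambda$, then it is confined in every larger ball, and its block is the same in all finite sets that agree with $X$ in $\Lambda$, heights included.
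\item Suppose that every point of $X$ has infinitely many lower points. If $\varphi$ is an endomorphism of $H(X)$ of finite support with $\varphi_{xx}\ne0$, then $\varphi$ confines $x$ in every sufficiently large ball.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Extended by zero, $\varphi$ satisfies the definition for larger balls, and it is a morphism $H(X')\to H(Y)$ whenever $X'\cap\Lambda=Y$. Let $X',X''$ be two such finite sets, let $B',B''$ be the blocks of $x$ in them, and let $e$ be a projection for $B'$. The composition
\[
H(X'')\xrightarrow{\varphi}H(Y)\hookrightarrow H(X')\xrightarrow{e}H(X')\xrightarrow{\varphi}H(Y)\hookrightarrow H(X'')
\]
has a diagonal that is nonzero at $x$ and zero outside $B'$. Hence $B''\subseteq B'$, and equality follows by symmetry.

(ii) Each point has a lower point outside the support. So there is an $L$ with $\varphi[y]\in\cR_{(L,h(y))}(H(X))$ for all $y$. This implies the conditions for pairs at distance at least $L$, and the conditions for single points once the ball is large. Only finitely many other conditions are nontrivial, and each of these memberships is witnessed by finitely many points.
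\end{proof}

By (i), a confined point has a well-defined block even when $X$ is infinite. In each of the following examples we give an endomorphism of finite support, which is zero on all generators not mentioned.

\begin{example}\label{ex:cluster}
Let $y$ be lower than $x$ and put $r=|x-y|$. Suppose that $x$ is the lowest point of a finite set $C\subset X$ at distance at least $r$ from $X\setminus C$. Then $\varphi[z]=[x]-[y]$ for $z\in C$ defines an endomorphism. Its only nonzero diagonal entry is at $x$, so $\{x\}$ is a block. The case $C=\{x\}$ is that of the neighborly rooted points of~\cite[Lemma~3.9]{AK}.
\end{example}

\begin{example}\label{ex:pair}
With $x,y,r$ as before, let $z$ be higher than $x$ with $|x-z|<r$, and suppose that no fourth point is at distance less than $r$ from $x$ or $z$. Put $v=[x]-[y]$ and $\varphi[x]=v$. Put $\varphi[z]=v$ if $|x-z|\le|y-z|$, and $\varphi[z]=0$ otherwise. Only the pairs $xz$ and $yz$ need checking. The relation of the shorter one is sent to zero. The relation of the longer one is sent to $\pm v$, and at its grade $x$ and $y$ are connected through $z$. Again $\{x\}$ is a block.
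\end{example}

\begin{example}\label{ex:four}
This configuration is from~\cite[Example~4.3]{AK}. Let $x_0,\dots,x_3$ have increasing heights, and let their distances be within $0.1$ of those of the points $0,\,7.5,\,3,\,5$ on a line. Suppose that all other points are at distance more than $8$ from them. The endomorphism $\varphi[x_i]=[x_i]-[x_0]$ shows that the block of $x_1$ is contained in $\{x_1,x_2,x_3\}$.

This block is not $\{x_1\}$. Otherwise its projection has the form $e[y]=\lambda(y)v$, where $v$ is $[x_1]$ plus a combination of lower points, $\lambda(x_1)=1$ and $\lambda(x_0)=0$. At the grades $(3.5,h(x_2))$ and $(2.75,h(x_3))$ the cluster of $x_1$ is $\{x_1\}$ and $\{x_1,x_2,x_3\}$, respectively, so $v$ lies in neither relation space. The first contains $[x_2]-[x_0]$, which gives $\lambda(x_2)=0$. The second contains $[x_2]-[x_1]$, which gives $\lambda(x_2)=1$.
\end{example}

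\section{A lower bound for every density}

\begin{theorem}\label{thm:general}
For every $d$, every density $f$ and every Borel function $\gamma$, almost surely
\[
\liminf_{n\to\infty}\frac{\cI_n}{n}\ge\frac12\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\cI_n}{\cS_n}\ge\frac23.
\]
In particular, $\liminf_n\Exp[\cI_n/\cS_n]\ge2/3$.
\end{theorem}
\begin{proof}
Order $\bR^d$ by $\gamma$, breaking ties lexicographically, and denote this order by $\prec$. Let $A_n$ count the sample points whose nearest neighbor precedes them. For distinct heights that induce $\prec$, Example~\ref{ex:cluster} and Lemma~\ref{lem:blocks} give $A_n$ one-dimensional summands. The subspaces $H_\sigma$ and $\cR_p$ defined by $\gamma$ are among those defined by these heights, so the same decomposition is valid for $\gamma$. Hence $\cI_n\ge A_n$. Every non-interval summand has dimension at least two, so $\cI_n+2(\cS_n-\cI_n)\le n$, that is,
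\begin{equation}\label{eq:ratio}
\frac{\cI_n}{\cS_n}\ge\frac{2\cI_n}{n+\cI_n}.
\end{equation}
It remains to show that $A_n/n\to1/2$ almost surely; the last claim then follows from Fatou's lemma.

Write the nearest neighbor of $X_1$ as $X_1+n^{-1/d}V$. The pair $(X_1,V)$ has density
\[
g_n(x,v)=\frac{n-1}{n}\,f(x)\,f(x+n^{-1/d}v)\Bigl(1-\int_{|y-x|<n^{-1/d}|v|}f(y)\,dy\Bigr)^{n-2}.
\]
By Lebesgue differentiation and the continuity of translations in $L^1$, it converges locally in measure to the probability density $g(x,v)=f(x)^2\exp(-f(x)\omega_d|v|^d)$. By Scheff\'e's lemma it converges in $L^1$.

The involution $\tau_n(x,v)=(x+n^{-1/d}v,-v)$ preserves Lebesgue measure and exchanges the set $\{x+n^{-1/d}v\prec x\}$ with its complement, up to a null set. Since $g$ is even in $v$, continuity of translations gives $\|g\circ\tau_n-g\|_1\to0$. Therefore $\Exp[A_n]/n\to1/2$.

Replacing one point by an independent copy almost surely changes $A_n$ by at most $2\kappa+1$. The bounded differences inequality~\cite{McD} gives $\Prob(|A_n-\Exp A_n|>tn)\le2\exp(-2t^2n/(2\kappa+1)^2)$, and the Borel--Cantelli lemma finishes the proof.
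\end{proof}

\section{Morphisms of finite support on a Poisson process}\label{sec:poisson}

From now on heights are almost surely distinct. Since blocks depend only on the characteristic, we may assume that $K$ is countable, algebraically closed and of infinite transcendence degree over its prime field.

In this section $\cP$ is a homogeneous Poisson process on $\bR^d$, the height $h$ is a nonzero linear function, and $X=\cP\cup\{0\}$. We call $0$ the \deff{root}. Our goal is a criterion for the root to be confined.

A finite presentation is \deff{based} if it is torsion and all its heights are nonnegative. For $c>0$, let $cN$ be $N$ with all heights and scales multiplied by $c$. If $N$ is based and $c>1$, the identity is a morphism $cN\to N$.

\begin{definition}
A \deff{formal inclusion} of $N$ is a linear map $\iota$ from $N$ to the space of all functions $X\to K$ such that $\iota u$ vanishes above height $\sigma$ for $u\in N_\sigma$, and $\iota w$ sums to zero on every \emph{finite} cluster at $p$ for $w\in\cR_p(N)$.
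\end{definition}

It is enough to check these conditions on the generators and relations.

\begin{lemma}\label{lem:approx}
Almost surely, the following holds for every based $N$.
\begin{enumerate}
\item For every morphism $\pi\colon H(X)\to N$ and every $c<1$, there is a morphism $\pi'\colon H(X)\to cN$ of finite support with $\pi'[0]=\pi[0]$.
\item For every formal inclusion $\iota$ of $N$ and every $c>1$, there is a morphism $\iota'\colon cN\to H(X)$ with $(\iota'u)(0)=(\iota u)(0)$ for all $u\in N_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that for a \emph{fixed} $N$ both statements hold almost surely with $c=1$. This suffices: there are countably many based presentations with rational heights and scales, and an order-preserving rounding puts one of them between $N$ and $cN$.

Let $N$ have $k$ generators and $m$ relations. Let it be torsion at $L$, with all scales at most $L$, and let $N^t$ be $N$ with its heights raised by $t$. Call $x\in\cP$ exceptional if (i) or (ii) fails for $c=1$ with $\cP,x,N^{h(x)}$ in place of $X,0,N$. The exceptional points form a stationary process, and by the Mecke formula we must show that its intensity is zero. Take a cube, let $Y$ be the set of points of $\cP$ in it, and let $\partial\subseteq Y$ consist of those within distance $L$ of its boundary. We show that $Y$ has $O(|\partial|)$ exceptional points. The claim follows by taking expectations and letting the cube grow.

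(i) Let $\Pi_t$ be the space of morphisms $H(Y)\to N^t$. For $x\in Y$ and $t=h(x)$, let $\Pi_t^\circ\subseteq\Pi_t$ be the kernel of evaluation at $[x]$. It contains $\Pi_s$ for all $s>t$, so these spaces form a decreasing chain. Let $D$ be the space of linear maps that vanish on $\partial$. As $N$ is torsion at $L$, elements of $\Pi_t\cap D$ extend by zero to morphisms $H(\cP)\to N^t$. Conversely, every such morphism restricts to an element of $\Pi_t$.

So if (i) fails at $x$, evaluation at $[x]$ has a larger image on $\Pi_t$ than on $\Pi_t\cap D$. This means that $\dim\Pi-\dim(\Pi\cap D)$ drops between $\Pi=\Pi_t$ and $\Pi=\Pi_t^\circ$. This quantity is the dimension of the restriction of $\Pi$ to $\partial$. It is monotone along the chain and at most $k|\partial|$, so it drops at most $k|\partial|$ times.

(ii) Inside $(K^Y)^{k+m}$ consider $D=(K^\partial)^{k+m}$, the space $E$ of tuples $(\iota u_1,\dots,\iota u_k,\iota w_1,\dots,\iota w_m)$ with $\iota\colon N\to K^Y$ linear, and
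\[
Z_t=\bigoplus_i H(Y)_{t+t_i}\oplus\bigoplus_a\cR_{(\eps_a,t+\sigma_a)}(H(Y)).
\]
Then $E\cap Z_t$ is the space of morphisms $N^t\to H(Y)$. A cluster of $Y$ at scale at most $L$ that avoids $\partial$ is a finite cluster of $\cP$. Hence every formal inclusion of $N^t$ restricts to an element of $E\cap(Z_t+D)$.

For $x\in Y\setminus\partial$ and $t=h(x)$, evaluate at $x$ the entries indexed by the generators with $t_i=0$. Let $Z_t^\circ\subseteq Z_t$ be the kernel of this evaluation. It contains $Z_s$ for all $s<t$, so we have an increasing chain. The kernels of the evaluation on $E\cap Z_t$ and $E\cap(Z_t+D)$ are $E\cap Z_t^\circ$ and $E\cap(Z_t^\circ+D)$. So if (ii) fails at $x$, the quantity
\begin{multline*}
\dim(E\cap(Z+D))-\dim(E\cap Z)\\
=\bigl[\dim(Z+D)-\dim Z\bigr]-\bigl[\dim(Z+E+D)-\dim(Z+E)\bigr]
\end{multline*}
increases between $Z=Z_t^\circ$ and $Z=Z_t$. Both brackets are nonincreasing in $Z$ and lie between $0$ and $\dim D$. So this happens at most $\dim D=(k+m)|\partial|$ times.
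\end{proof}

We need to remove the factor $c$ for presentations that depend on $X$. Say that $N$ is \deff{anchored} if all its heights are heights of points of $X$ and all its scales are distances between points of $X$.

\begin{lemma}\label{lem:anchored}
Almost surely, both parts of Lemma~\ref{lem:approx} hold with $c=1$ for every based anchored $N$.
\end{lemma}
\begin{proof}
Such an $N$ is specified by a tuple $F$ of points of $\cP$ and by discrete data: the coordinates of the relations, and which heights and distances in $F\cup\{0\}$ are used where. There are countably many choices of the discrete data and of the value $u=\pi[0]$ in (i). Fix one, and write $N(F)$ for the presentation. Then $N(cF)=cN(F)$, because $h$ is linear.

Given $\cP$, let $F$ now be any tuple for which $N(F)$ is a based presentation, and put $X_F=\cP\cup\{0\}\cup F$. Call $F$ critical if a morphism $H(X_F)\to cN(F)$ of finite support with $[0]\mapsto u$ exists for all $c<1$, but not for $c=1$. By Lemma~\ref{lem:approx} and the Mecke formula, it suffices to show that the critical tuples form a Lebesgue null set. We discard the null set of $F$ for which some distance between $F$ and $\cP$ is a scale of $N(F)$.

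The linear conditions for a morphism into a presentation depend only on which inequalities $s\le v$ hold, where $s$ is a height or scale of the presentation and $v$ is a height or distance of the point set. For $c<1$ close enough to $1$, the pairs $(X_F,cN(F))$ and $(X_{cF},cN(F))$ satisfy the same inequalities:
\begin{itemize}
\item Heights and distances within $\cP\cup\{0\}$ are unchanged.
\item For the finitely many heights and distances $v$ within $F\cup\{0\}$, each of $cs\le v$ and $cs\le cv$ is equivalent to $s\le v$.
\item The distances between $F$ and $\cP$ form a locally finite set that avoids the scales of $N(F)$, so their comparisons are stable.
\end{itemize}
Thus, if $F$ is critical, there is a morphism $H(X_{cF})\to N(cF)$ of finite support with $[0]\mapsto u$ for all $c<1$ close to $1$. None of these tuples $cF$ is critical. On every ray through the origin, the remaining critical tuples are therefore isolated from one side, hence countable. In polar coordinates they form a null set.

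For (ii), fix the functional $u\mapsto(\iota u)(0)$ on $N_0$ instead. The conditions for a morphism out of a presentation depend on the inequalities $v\le s$, and the same argument applies with $c>1$.
\end{proof}

A \deff{model} of the root is a based presentation $N$ that admits a vector $u\in N_0$, a morphism $\pi\colon H(X)\to N$ and a formal inclusion $\iota$ with $\pi[0]=u$ and $(\iota u)(0)=1$.

\begin{proposition}\label{prop:models}
Almost surely the following holds. Let $N'$ and $N''$ be models. Suppose that every relation of $N'$ whose scale is also a scale of $N''$ has a grade of the form $(|y-z|,h(y))$ with $y,z\in X$. Then the root is confined in some ball.
\end{proposition}
\begin{proof}
Let $u',\pi',\iota'$ and $u'',\pi'',\iota''$ be as in the definition. For $c>1$, Lemma~\ref{lem:approx} turns $\iota'$ into a morphism $\iota'_c\colon cN'\to H(X)$. Put $\alpha=\pi''\iota'_c$. If $c$ is close to $1$, then $N''_{c\sigma}=N''_\sigma$ and $\cR_{cp}(N'')=\cR_p(N'')$ for the finitely many heights $\sigma$ and grades $p$ that occur in $N'$. So $\alpha$ is a morphism $N'\to N''$. The vector $\iota'_cu'$ is $[0]$ plus a combination of lower points, on which $\pi''$ vanishes. Hence $\alpha u'=u''$. In the same way we get $\beta\colon N''\to N'$ with $\beta u''=u'$.

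Let $N$ be the Fitting summand of $N'$ on which $\beta\alpha$ is invertible. It contains $u'$, and $\alpha$ identifies it with a summand of $N''$. So the grades of $N$ are grades of both $N'$ and $N''$, and by hypothesis they have the form $(|y-z|,h(y))$. Since $N$ is torsion, it is anchored once redundant relations are discarded.

Restricting $\iota'$ and projecting $\pi'$ shows that $N$ is a model. By Lemma~\ref{lem:anchored} there are morphisms $\pi\colon H(X)\to N$ of finite support and $\iota\colon N\to H(X)$ with $(\iota\pi)_{00}=1$. Now apply Lemma~\ref{lem:confined}(ii).
\end{proof}

\section{The limiting proportion of intervals}

In the setting of Section~\ref{sec:poisson}, let $q_k$ be the probability that the root is confined in some ball and is the lowest point of a block of $k$ points. This event is unaffected by rotating or dilating the configuration, so $q_k$ depends only on $d$ and the characteristic of $K$.

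\begin{theorem}\label{thm:lln}
Let $f$ be any density on $\bR^d$. Suppose that $\gamma$ is $C^1$, with nowhere vanishing gradient, on an open set $U$ with $\int_Uf=1$. Let $\cS_{n,k}$ be the number of indecomposable summands with $k$ generators. Then, in probability and in mean,
\[
\frac{\cS_{n,k}}{n}\to q_k\quad\text{for every $k$},\qquad\text{and}\qquad\frac{\cI_n}{\cS_n}\to\rho_d:=\frac{q_1}{\sum_{k\ge1}q_k}.
\]
Moreover, $\rho_1=1$ and $18/25\le\rho_d<1$ for $d\ge2$. We have $\rho_d>3/4$ for $d=2,3$ and for all sufficiently large $d$.
\end{theorem}

We first set up the local limit, then show that small blocks are confined, and finally estimate the constants.

\subparagraph{The local limit.}
Put $\xi=X_1$ and $X^n=\{n^{1/d}(X_i-\xi):i\le n\}$, with heights $n^{1/d}(\gamma(X_i)-\gamma(\xi))$. This does not change the blocks. Distances are measured after this magnification from now on. Let $\Lambda_R$ be the open ball of radius $R$ about the root $0$.

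Almost surely $\xi$ is a Lebesgue point of $f$ with $f(\xi)>0$. So $(\xi,X^n\cap\Lambda_R)$ converges in total variation to $(\xi,X\cap\Lambda_R)$, where $X=\cP\cup\{0\}$ and, given $\xi$, the process $\cP$ is Poisson of intensity $f(\xi)$. The heights converge locally uniformly to $h(y)=\langle\nabla\gamma(\xi),y\rangle$. The views from $X_1$ and $X_2$ converge jointly to two independent copies of this limit.

Let $\mathcal E$ be the event that the root is the lowest point of its block in $X^n$. By exchangeability, the probability that $\mathcal E$ holds and this block has a given property is $1/n$ times the expected number of blocks with that property.

\begin{proposition}\label{prop:local}
For $d\ge2$ and every $k$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\Prob(\text{$\mathcal E$ holds, the block has $k$ points, and $0$ is not confined in $\Lambda_R$})=0.
\]
\end{proposition}

\subparagraph{Sliding a distant point.}
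Fix a positive integer $L$. For a presentation $M$, define $M^{(\ell)}$ by discarding the relations of scale greater than $L$ and rounding the other scales up to multiples of $2^{-\ell}$. This operation respects direct sums, and $(M^{(\ell+1)})^{(\ell)}=M^{(\ell)}$.

Let $N$ and $N[\ell]$ be the indecomposable summands of $H(X^n)$ and $H(X^n)^{(\ell)}$ whose blocks contain the root. Let $G$ and $G_\ell$ be the sets of points whose heights occur among the grades of $N$ and $N[\ell]$. Since $N[\ell]$ is a summand of both $N[\ell+1]^{(\ell)}$ and $N^{(\ell)}$, we have
\[
G_\ell\subseteq G_{\ell+1}\subseteq G.
\]

\begin{lemma}\label{lem:slide}
Let $d\ge2$, and fix $L,\ell,m$ and $\eta>0$. There is a $\delta>0$ such that, for every $R$ and every measurable real function $T$ of $(\xi,X^n\cap\Lambda_R)$, the following event has probability at most $\eta$ for large $n$: the event $\mathcal E$ holds, $|G_\ell|\le m$, and there are $y\in G_\ell$ and $z\in X^n\setminus\{y\}$ with
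\[
|y|>R+1,\qquad|y-z|\le L,\qquad\bigl||y-z|-T\bigr|\le\delta.
\]
\end{lemma}
\begin{proof}
Choose $\eta'>0$ with $(3\kappa+m)\eta'<\eta$. Each point of $U$ has a $C^1$ chart in which $\gamma$ is the last coordinate. Choose finitely many disjoint open sets, each relatively compact in such a chart, of total probability greater than $1-\eta'$. In chart coordinates, cut the lines parallel to the first axis into the intervals of a grid of mesh $\theta n^{-1/d}$. An \emph{arc} is the image of such an interval that is contained in the corresponding open set. Arcs are disjoint, and $\gamma$ is constant on each because $d\ge2$. After magnification, the arcs are uniformly within $o(1)$ of segments traversed at constant speed, with lengths between two constant multiples of $\theta$. We take $\theta$ so small that their diameters are less than $1$.

Call a sample point \emph{good} if it lies on an arc and
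\begin{enumerate}
\item the conditional law of a sample point, given that it lies on this arc, is within $\eta'$ in total variation of the law that is uniform in the parameter;
\item no other sample point has a distance in $2^{-\ell}\mathbb Z\cap(0,L]$ from any point of the arc;
\item at most $J$ other sample points are within distance $L$ of the arc.
\end{enumerate}
The probability that (i) fails tends to zero, since the averages of an $L^1$ function over the grid intervals converge to it in $L^1$. By the local limit, (ii) and (iii) fail with small probability if $\theta$ is small and $J$ is large. Fix $\theta$ and $J$ so that a point is good with probability at least $1-3\eta'$ for large $n$.

By Lemma~\ref{lem:cones}, the height of a given point occurs among the grades of at most $\kappa$ summands. So the probability that $\mathcal E$ holds and $G$ contains a point that is not good is at most $3\kappa\eta'$.

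Now fix $b\ge2$, and condition on the arc of $X_b$ and on all other sample points. This determines whether $X_b$ is good. If it is, then moving it along its arc changes neither its height nor any rounded distance. So $H(X^n)^{(\ell)}$ is determined, and with it the set of indices of the points in $G_\ell$. If the arc lies outside $\Lambda_R$, as it does when the point has norm greater than $R+1$, then $T$ is determined too.

A spherical shell with radii $r_1\le r_2$ meets a line in a set of length at most $2(r_2^2-r_1^2)^{1/2}$. Hence, for large $n$, the conditional probability that $X_b$ satisfies the last two inequalities for some $z$ is at most $\eta'+C\sqrt\delta$, where $C$ depends only on $J,L,\theta$ and the charts. Sum over $b$, on the event that $X_b$ is a good point of $G_\ell$ and $|G_\ell|\le m$. The total probability is at most $3\kappa\eta'+m(\eta'+C\sqrt\delta)$, which is less than $\eta$ for small $\delta$.
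\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that the statement fails. Then there are $c_0>0$, sample sizes $n_j\to\infty$, and events $\mathcal A_j\subseteq\mathcal E$ of probability at least $c_0$, on which the block of the root has $k$ points and the root is not confined in $\Lambda_j$.

\emph{Step 1: uniform bounds.} After shrinking $\mathcal A_j$ and $c_0$, we may assume that on $\mathcal A_j$ the summand $N$ has at most $m$ grades and is torsion at $L$, for fixed integers $m$ and $L$. Indeed, by Lemma~\ref{lem:cones} at most $\kappa n/m$ summands have more than $m$ grades. If each point $y$ of the block has a lower point $y'$ within distance $L$, then the vectors $e([y]-[y'])\in\cR_{(L,h(y))}(N)$ form a basis of $N$ adapted to the heights, so $N$ is torsion at $L$. By the local limit, the expected proportion of points without such a neighbor is small for large $L$.

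Pass to a subsequence along which $s_\ell=\lim_j\Exp[|G_\ell|\mid\mathcal A_j]$ exists for every $\ell$. These numbers increase to a limit $s\le m$. Choose $\ell(j)\to\infty$ so slowly that $\Exp[|G_{\ell(j)}|\mid\mathcal A_j]\to s$. Then
\begin{equation}\label{eq:stable}
\limsup_j\Prob(G_{\ell(j)}\ne G_\ell\mid\mathcal A_j)\le s-s_\ell\qquad\text{for every }\ell.
\end{equation}

On $\mathcal A_j$ put $M_j=N[\ell(j)]$, with projection $e_j$. It is torsion at $L$. It has at most $k$ generators $u_i$, of heights $t_i\ge0$, where $u_1=e_j[0]$ has height $0$. It has at most $m$ irredundant relations $w_a$. By Lemma~\ref{lem:cones}, there are points $y_a\in G_{\ell(j)}$ and $z_a\ne y_a$ such that $\sigma_a=h(y_a)$ and $\eps_a\le L$ is the rounding of $|y_a-z_a|$.

\emph{Step 2: passing to the limit.} We regard the heights as elements of $[0,\infty]$, and $y_a,z_a$ as elements of $\bR^d\cup\{\infty\}$. We record the coordinates of the relations by the ideal of integer polynomials that vanish on them. By our choice of $K$, the ideals that arise are all the primes over the characteristic of $K$. They form a countable space that is compact for pointwise convergence of indicator functions. The solvability of a finite linear system whose coefficients are integer polynomials in these coordinates is decided by finitely many minors, so it is a locally constant function of the ideal.

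Condition on $\mathcal A_j$. Along a subsequence, $(\xi,X^{n_j})$ and all these data converge jointly in distribution, with the vague topology on point sets. By Skorokhod's representation theorem we may assume almost sure convergence. The law of the limit $(\xi,X)$ is at most $1/c_0$ times the law of the local limit, so the results of Section~\ref{sec:poisson} apply to it. Confinement in $\Lambda_R$ is decided by finitely many comparisons of distances and of heights, which are almost surely strict. Hence the root of $X$ is almost surely not confined in any ball.

Choose coordinates in $K$ with the limiting ideal, take the limiting heights and scales, and delete the generators and relations of infinite height. This defines a random presentation $M$. Call a relation of $M$ \emph{far} if the limit of $y_a$ is $\infty$. Every other relation has grade $(|y_a-z_a|,h(y_a))$ with $y_a,z_a\in X$.

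\emph{Step 3: $M$ is a model.} In $M_j$, each $u_i$ is a combination of relations of height at most $t_i$. Weak inequalities and solvability pass to the limit, so $M$ is torsion at $L$, hence based.

The conditions on $\pi$ and $\iota$ in the definition of a model, with $u=u_1$, are linear, and each involves finitely many unknowns. So it suffices to solve every finite subsystem. By Step 2, it is enough to do so with the coordinates of $M_j$, for all large $j$, at the approximating points of $X^{n_j}$.

For $\pi$ we use $e_j$. Indeed, $e_j[y]$ is a combination of generators of height at most $h(y)$, and $e_j([y]-[z])$ is a combination of relations of grade at most the rounding of $p(y,z)$. For large $j$, the limiting heights and grades of these generators and relations satisfy the corresponding inequalities in $X$.

For $\iota$ we use the inclusion of $M_j$ in $H(X^{n_j})$, which is a morphism and satisfies $u_1(0)=1$. If $h(y)>t_i$ in the limit, then $u_i$ vanishes at $y$ for large $j$. Let $C$ be a finite cluster of $X$ at $(\eps_a,\sigma_a)$. Every other point of $X$ is higher than $\sigma_a$ or farther than $\eps_a$ from $C$, and these strict inequalities persist for large $j$. So the points approximating $C$ consist of whole clusters at the grade of $w_a$ in $M_j$, and of points above its height. Thus $w_a$ sums to zero on them.

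\emph{Step 4: far scales cannot be predicted.} We claim that, for every measurable real function $T$ of $(\xi,X)$, almost surely no far relation has scale $T$.

Given $\eta>0$, choose $\ell$ with $s-s_\ell\le\eta$, and take $\delta$ from Lemma~\ref{lem:slide}. Choose a continuous function $T_0$ of $(\xi,X)$ that depends only on $\xi$ and on the points in some ball $\Lambda_R$, with $\Prob(|T-T_0|\ge\delta/2)\le\eta$. If a far relation has $|\eps_a-T_0|<\delta/2$, then for all large $j$ the points $y_a\in G_{\ell(j)}$ and $z_a$ satisfy the inequalities of Lemma~\ref{lem:slide} for $T_0$. By that lemma and~\eqref{eq:stable}, this has probability at most $\eta/c_0+\eta$. As $\eta$ is arbitrary, the claim follows.

\emph{Step 5: two copies.} Let $M'$ and $M''$ be copies of $M$, with their far relations, that are conditionally independent given $(\xi,X)$. We can realize $M''$ as a function of $(\xi,X)$ and a uniform random variable independent of $(\xi,X,M')$. Conditioning on that variable, Step 4 shows that almost surely no far relation of $M'$ has a scale that occurs in $M''$. By Proposition~\ref{prop:models} the root of $X$ is confined in some ball. This contradicts Step 2.
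\end{proof}

\subparagraph{Convergence.}
We now prove the limits in Theorem~\ref{thm:lln}. Let $\cS_{n,k}^R\le\cS_{n,k}$ count the sample points that are confined in the ball of radius $R$ about them and are the lowest point of a block of $k$ points. By Lemma~\ref{lem:confined}(i), this property of a point depends only on the sample in that ball. The local limits for one and two roots show that the mean of $\cS^R_{n,k}/n$ converges to a constant $q_k^R$ and that its variance tends to zero. Moreover, $q_k^R\uparrow q_k$ as $R\to\infty$.

For $d\ge2$, Proposition~\ref{prop:local} says that $\limsup_n\Exp[\cS_{n,k}-\cS_{n,k}^R]/n\to0$ as $R\to\infty$. Thus $\cS_{n,k}/n\to q_k$ in $L^1$.

For $d=1$, let $r$ be the distance from the root of $X$ to its lower neighbor. Let $C$ be the run of points that starts at the root and goes upward in steps shorter than $r$. It is almost surely finite, so Example~\ref{ex:cluster} gives $q_1=1$. Since $\cS^R_{n,1}\le\cS_{n,1}$ and $\sum_kk\,\cS_{n,k}=n$, we get $\cS_{n,1}/n\to1$, and $\cS_{n,k}/n\to0=q_k$ for $k\ge2$.

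In all dimensions $\cI_n=\cS_{n,1}$ and $\sum_{k>m}\cS_{n,k}\le n/m$. So $\cS_n/n\to\sum_kq_k$, which is positive by Theorem~\ref{thm:general}, and the bounded variables $\cI_n/\cS_n$ converge to $\rho_d$.

\subparagraph{The constants.}
We have just seen that $\rho_1=1$. Let $d\ge2$, and take unit intensity. The configuration of Example~\ref{ex:four} can be placed near a line in the hyperplane $\{h=0\}$, with $x_1=0$ and increasing heights. It occurs with positive probability, so $q_2+q_3>0$ and $\rho_d<1$.

By~\eqref{eq:ratio}, $\rho_d\ge2q_1/(1+q_1)$. To bound $q_1$, apply the Mecke formula to the nearest lower point $y$ of the root. Put $r=|y|$ and $\lambda=\omega_dr^d$, so that integration over the lower half-space becomes $\frac12\,d\lambda$. Example~\ref{ex:cluster} with $C=\{0\}$ contributes $\frac12\int_0^\infty e^{-\lambda}d\lambda=\frac12$.

Let $\chi$ be the fraction of the unit ball within distance $1$ of a uniformly random point of it, and put $p_d=\Exp\chi$. In Example~\ref{ex:pair}, the point $z$ ranges over a half-ball of volume $\lambda/2$, and a union of two balls of volume $(2-\chi)\lambda$ contains no further point. This event is disjoint from the previous one. By Jensen's inequality,
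\[
q_1\ge\frac12+\frac14\Exp\int_0^\infty\lambda e^{-(2-\chi)\lambda}\,d\lambda\ge\frac12+\frac1{4(2-p_d)^2}\ge\frac9{16}.
\]
Hence $\rho_d\ge18/25$. The classical values $p_2=1-3\sqrt3/(4\pi)$ and $p_3=15/32$ give $\rho_2>0.769$ and $\rho_3>0.755$.

For large $d$, let $C$ be the component of the root in the graph on $X$ with edges shorter than $r$. Let $y$ be an independent uniform point on the lower hemisphere of radius $r$. Example~\ref{ex:cluster} and the Mecke formula give
\[
q_1\ge\frac12\int_0^\infty\Prob(\text{$C$ is finite, $0$ is its lowest point, and }\dist(y,C)\ge r)\,d\lambda.
\]
Fix $\lambda$ and $m$. With probability at least $1-2^{-d}\lambda$, all nonzero points of $C$ have norm at least $r/2$. Such a point is closer than $r$ to $y$ only if the cosine of the angle between them exceeds $1/4$. So $\Prob(|C|\le m,\ \dist(y,C)<r)\to0$ as $d\to\infty$.

By stationarity, the root is the lowest point of $C$ with conditional probability $1/k$ given $|C|=k$. Exploring $C$ shows that $|C|$ is stochastically at most the total size of a branching process with Poisson$(\lambda)$ offspring. That size equals $k$ with probability $e^{-\lambda k}(\lambda k)^{k-1}/k!$, whose integral over $\lambda$ is $k^{-2}$. By Fatou's lemma, $\liminf_dq_1\ge\frac12\sum_{k\le m}k^{-3}$ for every $m$. Therefore $\liminf_dq_1\ge\zeta(3)/2>3/5$, and $\rho_d>3/4$ for large $d$. This completes the proof of Theorem~\ref{thm:lln}.\qed

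\begin{remark}\label{rem:nolimit}
Some hypothesis on $\gamma$ is necessary. If $\gamma$ is constant, all summands are intervals in every dimension. For continuous densities, there may be no limit at all.

To see this, let $d=1$ and $\gamma=f$, and consider the continuous densities $f\colon[0,1]\to[1/2,2]$ with the uniform metric. Those with $f(X_1)\ne f(X_2)$ almost surely form a dense $G_\delta$ set, on which each $\Exp[\cI_n/\cS_n]$ is continuous in $f$. The piecewise linear densities with nonzero slopes and values in $(1/2,2)$ are dense, and have limit $1$ by Theorem~\ref{thm:lln}.

Add to such a density a symmetric sawtooth of mean zero with $n$ teeth and amplitude $n^{-1/2}$, for large $n$. With probability bounded below by an absolute constant, a given tooth carries a scaled copy of Example~\ref{ex:four}, with its peak near the position $4.5$. So $\Exp[\cI_n/\cS_n]\le1-c$ for an absolute $c>0$. By Baire's theorem, for a generic $f$ the sequence $\Exp[\cI_n/\cS_n]$ has upper limit $1$ and lower limit less than $1$.
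\end{remark}

\section{Discussion}

Theorem~\ref{thm:lln} identifies $\rho_d$ in terms of a Poisson process, but we have no closed form for $d\ge2$, and we do not know whether it really depends on the characteristic. Our numerical bounds use only the simplest intervals and treat every other summand as if it had two generators, so they are probably far from the true values. For the same reason we do not expect $2/3$ to be the best constant for irregular filter functions. We also do not know whether $\sum_kkq_k=1$, that is, whether all but a vanishing proportion of the points lie in summands of bounded size.

Both theorems concern a filter function that is fixed independently of the sample. Density estimates computed from the sample itself, and the degree-Rips filtration, are not covered. It would be interesting to know whether small summands are local in those cases too.

\end{document}
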